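\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill $\Diamond$\medskip}
\newenvironment{theoremproof}[1]{\noindent{\bf Proof of Theorem #1:}}{\hfill $\Diamond$\medskip}

\newcommand{\G}{\boldsymbol{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Inf}{\mathcal{I}}

\title{The threshold for sampling colourings of $G(n,d/n)$\\ under arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider sampling a proper $k$-colouring of the random graph $G(n,d/n)$ after an adversary, who sees
the graph, has precoloured any set of vertices. For large constant $d$ we show that this problem has a
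computational phase transition at
\[
k=d+\sqrt{2d\log d}+O(\sqrt d).
\]
Above this window, with high probability over the graph, a polynomial time algorithm samples and
approximately counts the extensions of every precolouring, to any prescribed accuracy. Below it, and down
to $k=d/\log d$, neither task is possible unless ${\sf NP}={\sf RP}$. Strong spatial mixing has its
threshold in the same window.

So the threshold for worst-case boundary conditions differs from the predicted Gibbs uniqueness threshold
$d+1$, and from the reconstruction threshold, which is about $d/\log d$. Up to the width of the window, it
is the point where the vertices of degree at least $k$ start to percolate.

\medskip\noindent
{\bf Key words:} Random colouring, sparse random graph, computational threshold, strong spatial mixing.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent{\em
Throughout, $\G=G(n,d/n)$ is the binomial random graph on $n$ vertices with edge probability $d/n$.
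The number $d$ is a large constant, and the number of colours $k$ is fixed as $n\to\infty$.}
\medskip

A {\em precolouring} $\tau$ of a graph assigns colours from $[k]$ to some of its vertices. It is
{\em extendable} if some proper $k$-colouring agrees with it. In that case $\mu^\tau$ denotes the uniform
distribution on these colourings, that is, the Gibbs distribution with boundary condition $\tau$. Sampling
from $\mu^\tau$ for every $\tau$ is the self-reducible form of the random colouring problem. It is what one
needs to compute conditional marginals given arbitrary observations. We ask for which $k$ it can be done
efficiently on a typical instance of $\G$.

On graphs of maximum degree $\Delta$, the complexity of sampling follows the Gibbs uniqueness threshold of
the regular tree, $k=\Delta+1$ \cite{Jon}. Sampling is hard for even $k<\Delta$ \cite{GSV}, and Mizgerd
\cite{Miz} recently proved rapid mixing for $k\ge\Delta+2$; see also \cite{Bob}. In $\G$ the degrees are
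unbounded, and the uniqueness threshold is predicted to be at about $k=d+1$ \cite{ZK}. Earlier work on $\G$
is of two kinds.

The first kind aims at the empty precolouring. Efthymiou \cite{Eft} reached $k\ge(1+\epsilon)d$ by inserting
the edges one at a time and switching Kempe chains. Glauber dynamics was shown to mix rapidly for
$k>1.764d$ by Efthymiou, Hayes, \v Stefankovi\v c and Vigoda \cite{EHSV}, for $k\ge(1+\epsilon)d$ by Li and
Yang \cite{LY}, and for $k\ge d+d^{1/2+\epsilon}$ by Schiller \cite{Sch}. Galanis and Zhang \cite{GZ} went far
beyond uniqueness, with a sampler for all $k\ge d/\log d$.

The second kind studies the decay of correlations under worst-case conditioning. Yin \cite{Yin} proved strong
spatial mixing on $\G$ for $k\ge(2+\epsilon)d+O(1)$, and Yin and Zhang \cite{YZ} obtained a correlation decay
algorithm for $k\ge 3d+O(1)$. We know of no earlier result that locates the threshold of this problem.

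We locate it up to an additive $O(\sqrt d)$. We write w.h.p.\ for ``with probability $1-o(1)$ over $\G$'',
and $\|\cdot\|$ for total variation distance.

\begin{theorem}\label{thm:algo}
Let $d$ be sufficiently large and let $k\ge d+\sqrt{2d\log d}+20\sqrt d$. There are algorithms which w.h.p.\
do the following, for every precolouring $\tau$ of $\G$ and every $\delta\in(0,1/2)$.
\begin{enumerate}
\item Decide in time $n^{O(1)}$ whether $\tau$ is extendable.
\item If it is, output an extension whose distribution $\hat\mu$ satisfies $\|\hat\mu-\mu^\tau\|\le\delta$, in
expected time $n^{O(1)}\log(1/\delta)$.
\item Approximate the number of extensions within a factor $1\pm\delta$, with probability at least $3/4$, in
time $(n/\delta)^{O(1)}$.
\end{enumerate}
\end{theorem}
Theorem \ref{thm:algo} is proved in Section \ref{sec:algo}. The next theorem, proved in Section
\ref{sec:hard}, shows that the term $\sqrt{2d\log d}$ is necessary, including its constant.

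\begin{theorem}\label{thm:hard}
Let $d$ be a sufficiently large rational number and let
\begin{equation}\label{eq:hardrange}
d/\log d\le k\le d+\sqrt{2d\log d}-\sqrt d .
\end{equation}
Unless ${\sf NP}={\sf RP}$, there is no randomised polynomial time algorithm which w.h.p., for every extendable
$\tau$, samples within distance $1/2$ of $\mu^\tau$. Nor is there one which w.h.p., for every $\tau$,
approximates the number of extensions within any finite factor. Both statements hold even if $\tau$ colours at
most $n^{1/8}$ vertices.
\end{theorem}

The computational transition comes with a transition in the decay of correlations.

\begin{definition}
For a vertex $v$ and $r\ge1$, let $\delta_r(v)$ be the largest total variation distance between the marginals of
$\mu^\tau$ and $\mu^{\tau'}$ at $v$. Here $\tau,\tau'$ range over the pairs of extendable precolourings that have
the same restriction to the ball of radius $r$ around $v$.
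\end{definition}

\begin{theorem}\label{thm:ssm}
Let $d$ be sufficiently large and fix a vertex $v$ of $\G$. There are $c,C>0$ such that, for all $r\ge1$:
\begin{enumerate}
\item if $k\ge d+\sqrt{2d\log d}+20\sqrt d$, then $\limsup_{n}\E[\delta_r(v)]\le Ce^{-cr}$;
\item if $k$ satisfies \eqref{eq:hardrange}, then $\liminf_n\Pr[\delta_r(v)=1]\ge c$.
\end{enumerate}
\end{theorem}
Theorem \ref{thm:ssm} is proved in Section \ref{sec:ssm}.

\begin{remark}
The hard range reaches about $\sqrt{2d\log d}$ colours into the predicted uniqueness phase. Throughout this
range the unconditioned distribution can be sampled efficiently, by \cite{GZ}.
\end{remark}

\paragraph{Remarks on the scope.}
For the empty precolouring we do not improve on the number of colours in \cite{GZ}. The exponents in Theorem
\ref{thm:algo} depend on $d$ and $k$. We do not determine what happens inside the window of width $21\sqrt d$.

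\paragraph{Notation.}
Logarithms are natural. The letter $X$ denotes a random colouring. We let $\osc f=\max f-\min f$. A function of a
colouring is {\em additive} if it has the form $F=\sum_u f_u(X_u)$ with $\osc f_u\le1$ for all $u$. A colouring of a
vertex set is {\em feasible} if it has positive probability under the distribution being discussed. We fix
\[
j=\sqrt{2d\log d},\qquad \gamma=10\sqrt d,\qquad k_0=d+j+2\gamma,\qquad \kappa=1/(\gamma-1).
\]
In Sections \ref{sec:setting}--\ref{sec:tree} we assume $k\ge k_0$. In Section \ref{sec:tree}, asymptotic notation
refers to $d\to\infty$, with absolute constants. Elsewhere constants may depend on $d$ and $k$.

\section{Basic Description}\label{sec:basics}

By precolouring $k-2$ neighbours of a vertex of degree at least $k$, the adversary can leave it any two colours. A
path of such vertices carries a bit over any distance without loss. These vertices percolate when
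$d\Pr[{\rm Po}(d)\ge k]$ is large, which is the case below our window. One can then wire up a Boolean formula inside
$\G$. This gives Theorem \ref{thm:hard}.

The main work is to show that nothing goes wrong before this point. Just above the window, a typical vertex
damps the influence that passes through it only by a factor $1-\Theta(j/d)$. Clusters of vertices of degree
at least $k$ can amplify influence by a power of $d$. They are not rare: a typical vertex has $d^{1-o(1)}$ of them
at distance two. So they cannot be hidden inside well separated blocks.

On a tree, we split the influence arriving at a vertex into two parts. The first is measured by its variance. For
it we prove a contraction estimate that allows for all clusters of moderate size, even when some of their vertices
are frozen. The estimate builds on the $\ell^2$ analysis of the tree recursion by Chen, Liu, Mani and Moitra
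\cite{CLMM}. The second part is measured by its oscillation. It collects what is created at very unusual places,
and we return it to the first part as soon as it is small enough. We show that its size has an exponential tail.

The exponential tail yields a bound of $O(\log n)$ on the total influence of any vertex of $\G$, under any
precolouring. To pass from trees to $\G$ we adapt the method of revealing a sphere one vertex at a time, also from
\cite{CLMM}. Our spheres count only vertices of low degree, so they cannot be reached along a frozen path.

The bound on influences is a form of spectral independence \cite{ALO}. It gives a polynomial spectral gap for the
dynamics that resamples a random set of linear size \cite{CLV}. This way of using logarithmic spectral independence
appears in work on random $k$-SAT \cite{CGG}.

\section{The setting for the analysis of the algorithm}\label{sec:setting}

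\begin{definition}[Total influence]
For a graph $G$, let $\Inf(G)$ be the maximum of
\[
\E_{\mu^\tau}[F\mid X_v=c]-\E_{\mu^\tau}[F\mid X_v=c']
\]
over extendable $\tau$, vertices $v$, feasible colours $c,c'$ of $v$, and additive functions $F$.
\end{definition}

\begin{theorem}\label{thm:inf}
W.h.p.\ $\Inf(\G)=O(\log n)$, and the vertices of degree at least $k$ induce a subgraph whose components have size
$O(\log n)$.
\end{theorem}
Theorem \ref{thm:inf} is proved in Section \ref{sec:inf}. It rests on a result about trees, which we state next.

\subsection{Light vertices, groups and levels}

Let $T$ be a rooted tree with root $o$, and let $D_v$ be the number of children of $v$. The {\em slack} of $v$ is
\[
s_v=k_0-D_v-2 .
\]
The term $2$ allows for the edge to the parent and one more edge. A vertex $v\neq o$ is {\em light} if
$s_v\ge\gamma$, and {\em heavy} otherwise.

Suppose that $v$ is light or $v=o$. Let $K(v)$ be the set of descendants $x\ne v$ of $v$ such that all vertices after
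$v$ on the path to $x$, including $x$, are heavy. The {\em group} of $v$ is $\{v\}\cup K(v)$. In all our trees the
groups are finite. Let $S(v)$ be the set of light children of vertices in this group, and let
\[
b_v=1+|K(v)|+|S(v)| .
\]
Put $V_0=\{o\}$ and $V_{h+1}=\bigcup_{v\in V_h}S(v)$. The vertices in the group of $v\in V_h$ have {\em level} $h$.
We write $\ell(x)$ for the level of $x$.

\begin{definition}[Instance]
Let $w$ be light. An {\em instance below $w$} is a finite subtree $T'$ of $T$ with top vertex $w$, together with a
weight function on $[k]$ for each of its vertices. If $v$ has $m_v$ children in $T'$, its weight is the indicator of a
list $L(v)$ with $|L(v)|\ge s_v+m_v$. A light leaf $v$ of $T'$ may instead have as weight any probability vector with
entries at most $1/s_v$. A proper colouring of $T'$ has probability proportional to the product of the weights, and we
require that some such product is positive.
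\end{definition}
Slacks, groups and levels always refer to $T$, not to $T'$. Let ${\rm GW}$ be the Galton--Watson tree with offspring
distribution ${\rm Po}(d)$.

\begin{theorem}\label{thm:tree}
Let $a=d^{-2}$ and $\rho=1-d^{-1/2}/4$. For light $w$ and $h\ge0$ there are numbers $Y_h(w)\ge0$ with the following
properties.
\begin{enumerate}
\item $Y_h(w)$ is determined by the vertices of level at most $\ell(w)+h+1$ in the subtree at $w$, together with
their numbers of children.
\item For every instance below $w$, every additive $F$ that depends only on vertices of level $\ell(w)+h$, and every
colour $c$,
\[
\bigl|\E[F\mid X_w\ne c]-\E[F]\bigr|\le d\,\rho^h\,(1+Y_h(w)).
\]
\item If the subtree at $w$ is ${\rm GW}$ conditioned on $w$ being light, then $\E e^{aY_h(w)}\le2$ and
$\E e^{ab_w}\le2$. If $T$ is ${\rm GW}$, then also $\E e^{ab_o}\le2$.
\end{enumerate}
\end{theorem}
Theorem \ref{thm:tree} is proved in Section \ref{sec:tree}.

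In ${\rm GW}$, given the groups of level less than $h$ and the set $V_h$, the subtrees at the vertices of $V_h$ are
independent and distributed as in item 3. Hence $\E|V_h|=e^{O(h)}$. Also, Jensen's inequality gives
$\E e^{a'Y_h(w)}\le 2^{a'/a}$ for $a'\le a$. So there is a constant $a'>0$ such that, for all $h$,
\begin{equation}\label{eq:rootsum}
\E\exp\Bigl(a'\sum_{w\in V_1}(1+Y_h(w))\Bigr)\le \E e^{ab_o}\le2 .
\end{equation}

\section{Random Colouring Algorithm}\label{sec:algo}

\noindent{\bf Conditional Random Colouring}\\[-1.5ex]
\rule{\textwidth}{1pt}\\
{\bf Input:} $G$, $k$, $\tau$, $\delta$\\
\hspace*{.6cm}{\tt extend} $\tau$ to each component of the vertices of degree at least $k$, by exhaustive search\\
\hspace*{.6cm}{\tt if} $\tau$ is improper or a search fails, {\tt return} ``not extendable''\\
\hspace*{.6cm}{\tt colour} the remaining vertices greedily, obtaining $X$\\
\hspace*{.6cm}{\tt repeat} $\lceil n^{C}\log(1/\delta)\rceil$ times \hfill /* $C$ is a large constant */\\
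\hspace*{1.2cm}{\tt choose} a uniformly random set $\Lambda$ of $n_0=\lfloor n/(edk)\rfloor$ vertices\\
\hspace*{1.2cm}{\tt resample} $X$ on $\Lambda$ from $\mu^\tau$, given its values outside $\Lambda$\\
{\bf Output:} $X$\\[-1.5ex]
\rule{\textwidth}{1pt}
\medskip

\begin{theoremproof}{\ref{thm:algo}}
Assume the conclusions of Theorem \ref{thm:inf}. The searches then take polynomial time. A vertex of degree less than
$k$ can always be coloured greedily, so item 1 follows.

We carry out each resampling by listing the colourings of every component of $\G[\Lambda]$. The expected number of
connected sets of size $t$ in $\G$ is at most $\binom nt t^{t-2}(d/n)^{t-1}\le n(ed)^t$. So w.h.p.\ there are at most
$n^3(ed)^t$ of them, for every $t$. For such a graph, the expected number of colourings listed in one step is at most
$\sum_{t\le n} n^3(ed)^t(n_0/n)^tk^t\le n^4$.

We now bound the spectral gap. Write $\Inf=\Inf(\G)$ and fix any extendable precolouring. Consider families $(f_u)$ in
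which $f_u$ is a centred function of $X_u$, and the map
\[
(f_u)_u\mapsto\Bigl(\E\Bigl[\sum_uf_u(X_u)\Bigm|X_v\Bigr]\Bigr)_v .
\]
It is self-adjoint for the inner product $\sum_u\E[f_uf'_u]$, and its quadratic form is $\Var\sum_uf_u$. Its operator
norm for the norm $\max_u\osc f_u$, taken over feasible colours, is at most $\Inf$. So its eigenvalues are at most
$\Inf$, and $\Var\sum_uf_u\le\Inf\sum_u\Var f_u$. Given any function $g$, take $f_u=\E[g\mid X_u]-\E g$. Then
$\sum_u\Var f_u={\rm Cov}(g,\sum_uf_u)$, and Cauchy--Schwarz gives
\[
\sum_u\Var\E[g\mid X_u]\le\Inf\Var g .
\]
Reveal the vertices in random order. When $i$ vertices are unrevealed, the last inequality shows that revealing one
more multiplies the expected conditional variance of $g$ by at least $1-\Inf/i$. Hence
\[
\E\Var(g\mid X_{V\setminus\Lambda})\ \ge\ \Var g\prod_{i=n_0+1}^n(1-\Inf/i)\ \ge\ (n_0/n)^{2\Inf}\Var g\ \ge\
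n^{-O(1)}\Var g .
\]
The left side is the Dirichlet form of our chain. The chain is an average of orthogonal projections, so it has no
negative eigenvalues. It has at most $k^n$ states and its stationary distribution is uniform. Item 2 follows.

Item 3 is the usual reduction of counting to sampling \cite{JVV}. Take the uncoloured vertices in turn. For each, use
samples to find a colour of marginal at least $1/(2k)$, estimate this marginal within a factor $1\pm\delta/(4n)$, and
add the colour to the precolouring. The product of the marginals is the reciprocal of the count. We stop if the
running time exceeds its expected bound by a large constant factor.
\end{theoremproof}

\section{Proof of Theorem \ref{thm:inf}}\label{sec:inf}

We need two lemmas. The first transfers Theorem \ref{thm:tree} to a tree-like part of a graph.

Let $T$ be a rooted subtree of a graph $G$, and let $H\ge3$. Let $A$ be a union of groups of level at most $H-3$ that
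contains the root and is closed under taking parents. Assume that every vertex $x$ of level less than $H$ has degree at
most $D_x+2$ in $G$, and that every edge of $G$ at such a vertex belongs to $T$ or has both ends in $A$. Let $W$ be the
set of vertices outside $A$ whose parent is in $A$. All of them are light. Put
\[
\epsilon_i=2d\sum_{w\in W:\ \ell(w)\le i}\rho^{\,i-\ell(w)}\bigl(1+Y_{i-\ell(w)}(w)\bigr).
\]

\begin{lemma}\label{lem:local}
In this setting, let $X\sim\mu^\tau$ for an extendable $\tau$. Let $\alpha,\alpha'$ be feasible colourings of $A$ and
let $\omega,\omega'$ be feasible colourings of $V_H$.
\begin{enumerate}
\item[(a)] Every feasible colouring of a set disjoint from $A\cup W$ is feasible jointly with $\alpha$.
\item[(b)] If $i<H$ and $F$ is additive and depends only on vertices of level $i$ outside $A$, then
$|\E[F\mid\alpha,\omega]-\E[F\mid\alpha',\omega]|\le\epsilon_i$.
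\item[(c)] The laws of $X_{V_H}$ given $\alpha$ and given $\alpha'$ are within distance
$\epsilon_{H-2}\max_{u\in V_{H-2}}b_u$. So are the laws of $X_A$ given $\omega$ and given $\omega'$.
\end{enumerate}
\end{lemma}
Lemma \ref{lem:local} is proved in Section \ref{sec:local}.

The second lemma describes the neighbourhoods in $\G$. Let $H_i=\lceil\log\log n\rceil^{2i}$ for $i=1,\dots,4$. Starting
from a vertex $o$ we grow a tree $T$. To {\em process} a vertex is to find its undiscovered neighbours and make them its
children. We process $o$ first and the other vertices in order of the level of their parent, as long as that level is
at most $H_4+1$. A {\em surplus edge} is an edge of $\G$, not in $T$, with a processed end.

\begin{lemma}\label{lem:explore}
There is a constant $C$ such that w.h.p.\ the following holds for every starting vertex $o$.
\begin{enumerate}
\item[(i)] There is at most one surplus edge. If it has an end of level at most $H_2$, both ends have level at most
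$H_2+2$.
\item[(ii)] The numbers $b_w$ with $\ell(w)\le H_4+1$, the numbers $Y_h(w)$ with $\ell(w)+h\le H_4$, and the sums
$\sum_{w\in V_1}(1+Y_h(w))$ with $h<H_4$ are all at most $C\log n$.
\item[(iii)] If there is a surplus edge, all the numbers in (ii) are at most $(\log n)^{0.1}$.
\end{enumerate}
\end{lemma}
Lemma \ref{lem:explore} is proved in Section \ref{sec:explore}.
\medskip

\begin{theoremproof}{\ref{thm:inf}}
Assume the conclusions of Lemma \ref{lem:explore} and fix $o$. If no surplus edge has an end of level at most $H_2$, let
$A$ be the group of $o$ and let $(H,H')=(H_1,H_2)$. Otherwise let $A$ be the union of the groups that meet the tree paths
from $o$ to the two ends of the surplus edge, and let $(H,H')=(H_3,H_4)$. In both cases Lemma \ref{lem:local} applies
with $H$ and with $H'$.

In the second case $|A|+|W|\le2(H_2+3)(\log n)^{0.1}$. In both cases the levels in $W$ are at most $H/2$. By (ii) in the
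first case and (iii) in the second,
\begin{equation}\label{eq:eps}
|A|+\sum_{i<H}\epsilon_i=O(\log n),\qquad \epsilon_i=O(\rho^{i/2}\log n)\quad\text{for }H\le i<H'.
\end{equation}
All neighbours of $A$ outside $A$ lie in $W$ and have degree less than $k$. So if $o$ has degree at least $k$, its
component among such vertices lies in $A$. This proves the second claim of the theorem.

Fix an extendable $\tau$, an additive $F$, and feasible colourings $\alpha,\alpha'$ of $A$. Call $\tau'$ a
{\em refinement} if it is extendable and is obtained from $\tau$ by colouring more vertices of $V_H$. By Lemma
\ref{lem:local}(a), $\alpha$ and $\alpha'$ stay feasible under every refinement. Let $\nu_z,\nu'_z$ be the marginals of
$z\in V_H$ given $(\tau',\alpha)$ and given $(\tau',\alpha')$. By (a) again, they have the same support.

The sum $\sum_z\|\nu_z-\nu'_z\|$ is the difference between two conditional expectations of a sum of $|V_H|$ indicators.
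We condition further on $V_{H'}$ and use parts (b) and (c) of Lemma \ref{lem:local}. This gives
\begin{equation}\label{eq:sphere}
\sum_{z\in V_H}\|\nu_z-\nu'_z\|\ \le\ \epsilon:=\epsilon_H+|V_H|\,\epsilon_{H'-2}\,C\log n .
\end{equation}
We have $|V_H|\le(C\log n)^H$, $H\ge(\log\log n)^2$ and $H'\ge H(\log\log n)^2$. So \eqref{eq:eps} gives
$\epsilon\sum_{t\le|V_H|}1/t=o(1)$.

Let $\Delta(\tau')=\E[F\mid\tau',\alpha]-\E[F\mid\tau',\alpha']$. Suppose that $\tau'$ leaves $t\ge1$ vertices of $V_H$
uncoloured. By \eqref{eq:sphere}, one of them, $z$, has $\|\nu_z-\nu'_z\|\le\epsilon/t$. Now
\[
\Delta(\tau')=\sum_c\nu'_z(c)\,\Delta(\tau',X_z=c)+\sum_c\bigl(\nu_z(c)-\nu'_z(c)\bigr)\E[F\mid\tau',\alpha,X_z=c].
\]
By the definition of $\Inf(\G)$, the second sum is at most $\Inf(\G)\epsilon/t$.

If $\tau'$ colours all of $V_H$, then $\alpha$ affects only the levels less than $H$. In that case Lemma
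\ref{lem:local}(b) and \eqref{eq:eps} give $\Delta(\tau')=O(\log n)$. Induction on $t$ now yields
\[
\Delta(\tau)\le O(\log n)+o(1)\,\Inf(\G).
\]
Conditioning on the colour of $o$ gives a mixture of conditionings on $A$. All our bounds are uniform in $o$, $\tau$ and
$F$, so $\Inf(\G)\le O(\log n)+o(1)\Inf(\G)$. As $\Inf(\G)$ is finite, the theorem follows.
\end{theoremproof}

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:local}

(a) Take an extension of $\tau$ that agrees with the given colouring. Overwrite it on $A$ by $\alpha$. Conflicts can arise
only at vertices of $W$ that are not precoloured. They have degree less than $k$, so we can recolour them one at a time.

(b) Delete the precoloured vertices and $V_H$, and remove their colours from the lists of their neighbours. Let $w\in W$ be
a vertex that remains, and let $T'$ be its component in the subtree at $w$. A vertex $x$ of $T'$ has lost at most
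$D_x+2-m_x$ colours, so this is an instance below $w$. Given $\alpha$ and $\omega$, these instances are independent, and
each is conditioned on $w$ avoiding the colour of its parent. The law of the other vertices outside $A$ does not depend on
$\alpha$. Apply Theorem \ref{thm:tree} for each $w$, once for $\alpha$ and once for $\alpha'$.

(c) Consider each $z\in V_{H-1}$ such that neither $z$ nor its parent $z^-$ is precoloured. Given $\omega$, sum over the
colours of $K(z)$. Up to a positive factor that does not depend on $\alpha$, this leaves a probability vector $p_z^\omega$
as the weight of $z$. Whatever the colours of its children, $z$ has at least $s_z$ equally likely colours, so
$p^\omega_z\le1/s_z$. The other groups of level $H-1$ contribute factors that do not depend on $\alpha$.

For $t\in[0,1]$ let $p^t_z=(1-t)p^\omega_z+tp^{\omega'}_z$. Let $Z_t(\alpha)$ be the sum of $\prod_z(1-p^t_z(X_{z^-}))$
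over the proper colourings of the levels up to $H-2$ that are compatible with $\tau$ and $\alpha$. Then
\[
\frac{d}{dt}\log Z_t(\alpha)=\E_t[F_t\mid\alpha],\qquad F_t=\sum_z\frac{\partial}{\partial t}\log\bigl(1-p^t_z(X_{z^-})\bigr),
\]
where $\E_t$ refers to the weights $p^t_z$. These are admissible weights for leaves of an instance, so the argument for (b)
applies to $\E_t$. Each term of $F_t$ has absolute value at most $\kappa\le1/2$. Hence $F_t/b^*$ is additive on level $H-2$,
where $b^*=\max_{u\in V_{H-2}}b_u$. Integrating over $t$, we get
\[
\left|\log\frac{\Pr[\alpha,\omega]\Pr[\alpha',\omega']}{\Pr[\alpha',\omega]\Pr[\alpha,\omega']}\right|\le b^*\epsilon_{H-2}.
\]
So in each of the two comparisons, the conditional probabilities are within a factor $e^{b^*\epsilon_{H-2}}$ of each other.
This implies (c).

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

For a heavy vertex $x$ let $r_x=\gamma-s_x>0$, and let $R_v=\sum_{x\in K(v)}r_x$.

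\begin{definition}[Plain and regular vertices]
A light vertex $v$ is {\em plain} if $s_v\ge j/4$ and $7R_v^2\le js_v$. It is {\em regular} if $|K(v)|\le d^{0.004}$,
$R_v\le d^{0.504}$, and each vertex of its group has at most $d^{0.48}$ light children that are not plain.
\end{definition}

\begin{lemma}\label{lem:gw}
If the subtree at $v$ is ${\rm GW}$ conditioned on $v$ being light, then
\[
\E e^{b_v/(2d)}=O(1),\qquad \Pr[v\text{ is not regular}]\le\exp(-d^{0.003}).
\]
The first bound also holds for the root of ${\rm GW}$. Moreover, $\E[D_x\mathbf 1\{x\text{ is heavy}\}]=o(1)$ when
$D_x\sim{\rm Po}(d)$.
\end{lemma}
Lemma \ref{lem:gw} is proved in Section \ref{sec:gw}.

Fix an instance. For a vertex $u$ of it, let $\E_u$ refer to the instance restricted to the subtree at $u$, and let $p_u$
be the law of $X_u$ there. Functions of $X_u$ are considered on the support of $p_u$, and $\Var_u$ is the variance under
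$\E_u$. If $u$ is light then $p_u\le1/s_u$, as one sees by conditioning on its children. Sums over children, over $K(v)$ or
over $S(v)$ run over the vertices present in the instance, except in the definition of $Y_h$.

For functions $\phi=(\phi_w)_{w\in S(v)}$ define
\[
(\mathcal T_v\phi)(c)=\E_v\Bigl[\sum_{w\in S(v)}\phi_w(X_w)\Bigm|X_v=c\Bigr].
\]
Let $\beta=1-\rho=d^{-1/2}/4$. Let $M_v=1$ if $v$ is plain, and $M_v=d^{0.01}$ otherwise.

\begin{lemma}\label{lem:step}
If $v$ is regular and $\Var_w\phi_w\le M_w$ for all $w\in S(v)$, then $\Var_v\mathcal T_v\phi\le(1-2\beta)^2M_v$.
\end{lemma}
Lemma \ref{lem:step} is proved in Section \ref{sec:step}.

For a function $\phi$ of $X_u$ and a colour $c$ with $p_u(c)<1$, put
\begin{equation}\label{eq:hat}
\hat\phi(c)=\E_u[\phi\mid X_u\ne c]-\E_u\phi=-\frac{p_u(c)}{1-p_u(c)}\bigl(\phi(c)-\E_u\phi\bigr).
\end{equation}
This also equals $p_u(c)(\E_u[\phi\mid X_u\ne c]-\phi(c))$. For light $u$, the two expressions give
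\begin{equation}\label{eq:crude}
|\hat\phi(c)|\le\sqrt{2\kappa\Var_u\phi},\qquad |\hat\phi(c)|\le\gamma^{-1}\osc\phi .
\end{equation}
Conditioning on the parents of the vertices in $S(v)$ shows that
\begin{equation}\label{eq:osc}
\osc\mathcal T_v\phi\le2\sum_{w\in S(v)}\max_c|\hat\phi_w(c)| .
\end{equation}

\begin{theoremproof}{\ref{thm:tree}}
Let $\xi_v=b_v\mathbf 1\{v\text{ is not regular}\}$. Define $Y_0(v)=\xi_v$ and, for $h\ge1$,
\[
Y_h(v)=\xi_v+Z\,\mathbf 1\{Z>\beta\},\qquad\text{where }Z=d^{-1/2}\sum_{w\in S(v)}Y_{h-1}(w).
\]
Item 1 is clear from this definition.

For item 2, let $F$ be additive on level $\ell(v)+h$, and let $x_v(c)=d^{-1}\E_v[F\mid X_v=c]$. We show by induction on $h$
that
\begin{equation}\label{eq:split}
x_v=\phi_v+\psi_v,\qquad\text{with }\Var_v\phi_v\le M_v\rho^{2h}\text{ and }\osc\psi_v\le\rho^hY_h(v).
\end{equation}
For $h=0$ we have $\osc x_v\le(1+|K(v)|)/d$. Take $\phi_v=x_v$ if $v$ is regular, and $\psi_v=x_v$ otherwise.

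For $h\ge1$, split $F$ among the subtrees at $S(v)$ and apply the induction hypothesis to each part. By the Markov property,
$x_v=\mathcal T_v\phi+\mathcal T_v\psi$. We allocate the two terms as follows.
\begin{itemize}
\item If $v$ is regular, put $\mathcal T_v\phi$ into $\phi_v$. By Lemma \ref{lem:step} its standard deviation is at most
$(1-2\beta)\sqrt{M_v}\rho^{h-1}$. Otherwise put it into $\psi_v$. By \eqref{eq:crude} and \eqref{eq:osc} its oscillation is
at most $2b_v\sqrt{2\kappa d^{0.01}}\rho^{h-1}\le b_v\rho^h$.
\item By \eqref{eq:crude} and \eqref{eq:osc}, $\osc\mathcal T_v\psi\le\rho^hZ$. Put this term into $\phi_v$ if $Z\le\beta$,
and into $\psi_v$ otherwise.
\end{itemize}
Since $(1-2\beta)+\beta=\rho$, this proves \eqref{eq:split}. Item 2 follows from \eqref{eq:split} and \eqref{eq:crude}.

For item 3, the bounds on $b_w$ and $b_o$ follow from Lemma \ref{lem:gw} and Jensen's inequality. Let
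$\Psi(y)=\sum_{i\ge4}y^i/i!$. We show by induction on $h$ that
\begin{equation}\label{eq:psi}
\E\,\Psi(aY_h(v))\le d^{-30}.
\end{equation}
First note a consequence. Nonzero values of $Y_h$ exceed $\beta$. The function $e^{-y}\Psi(y)$ is increasing, and its value
at $a\beta$ is at least $d^{-11}$. So \eqref{eq:psi} implies
\begin{equation}\label{eq:zeta}
\E\bigl[e^{aY_h(v)}\mathbf 1\{Y_h(v)>0\}\bigr]\le d^{-19},
\end{equation}
which is more than item 3 claims.

By Cauchy--Schwarz and Lemma \ref{lem:gw}, $\E\Psi(2a\xi_v)=o(d^{-30})$. This settles $h=0$. For $h\ge1$ we use
$\Psi(aY_h(v))\le\Psi(2a\xi_v)+\Psi(2aZ)$. Given $S(v)$, the variables $Y_{h-1}(w)$ are independent. If exactly one of them
is nonzero, then $\Psi(2aZ)\le16d^{-2}\Psi(aY_{h-1}(w))$ for that $w$. If two or more are nonzero, we use
$\Psi(2aZ)\le\prod_we^{aY_{h-1}(w)}$, sum over the choice of two nonzero ones, and apply \eqref{eq:zeta}. With Lemma
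\ref{lem:gw} this gives
\[
\E\Psi(2aZ)\le16d^{-32}\,\E b_v+d^{-38}\,\E\bigl[b_v^2(1+d^{-19})^{b_v}\bigr]=O(d^{-31}).
\]
This proves \eqref{eq:psi}, and the theorem follows.
\end{theoremproof}

\subsection{Proof of Lemma \ref{lem:step}}\label{sec:step}

We may assume that $v$ has a child in the instance. Let $U$ and $J$ be its sets of light and of heavy children, and let
$m=|U|$. For $u\in J$, let $\phi_u$ be the conditional expectation, given $X_u$, of the sum of $\phi_w(X_w)$ over the
vertices $w\in S(v)$ below $u$. Then $\mathcal T_v\phi=\sum_{u\in U\cup J}\hat\phi_u$, up to an additive constant.

For any $u$ that carries a function $\phi_u$, and for $p_u(c)<1$, write
\[
N_u=\Var_u\phi_u,\qquad q_u(c)=\frac{p_u(c)}{1-p_u(c)},\qquad n_u(c)=q_u(c)\bigl(\phi_u(c)-\E_u\phi_u\bigr)^2 .
\]
By \eqref{eq:hat}, $\hat\phi_u(c)^2=q_u(c)n_u(c)$. For light $u$ we have $q_u\le(1+\kappa)p_u$, and so
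$\sum_cn_u(c)\le(1+\kappa)N_u$.

For every $u$ we have $\sum_cn_u(c)\le2N_u$. Indeed, let $p=\max_cp_u(c)$. The bound is clear if $p\le1/2$ or $p=1$. Otherwise
let $y$ be the contribution of the most likely colour to $N_u$. Cauchy--Schwarz on the other colours gives $y\le(1-p)N_u$.
Thus $\sum_cn_u(c)\le y/(1-p)+(N_u-y)/p\le2N_u$.

Put $Q=d^{0.49}$. If a vertex of the group of $v$ has $m'$ light children, then by regularity the sum of $N_w$ over these
children is at most $m'+Q$.

\paragraph{The step at $v$.}
Let $\pi_c=\prod_{u\in U}(1-p_u(c))$, $\pi'_c=\prod_{u\in J}(1-p_u(c))$ and $t_c=\sum_{u\in U}p_u(c)$. For $c\in L(v)$ we have
$p_v(c)=\pi_c\pi'_c/\Xi$, where $\Xi$ is the normalising constant. For $c$ in the support of $p_v$, Cauchy--Schwarz gives
\[
\Bigl(\sum_{u}\hat\phi_u(c)\Bigr)^2\le\Bigl(\sum_Uq_u(c)+\frac1e\sum_Jq_u(c)\Bigr)\Bigl(\sum_Un_u(c)+e\sum_Jn_u(c)\Bigr).
\]
We have $\pi_c\sum_Uq_u(c)\le(1+\kappa)t_ce^{-t_c}\le(1+\kappa)/e$. Also $\pi'_c\sum_Jq_u(c)\le1-\pi'_c$, because the left
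side is the probability that exactly one of the independent heavy children takes colour $c$. So $\pi_c\pi'_c$ times the first
factor is at most $(1+\kappa)/e$.

To bound $\Xi$, sample the heavy children independently from the laws $p_u$ and remove their colours from $L(v)$. This leaves
a list $L'$ with $|L'|\ge m+s_v$, and $\Xi=\E\sum_{c\in L'}\pi_c$. Now $\pi_c\ge e^{-(1+\kappa)t_c}\ge(2-(1+\kappa)t_c)/e$ and
$\sum_ct_c=m$. So $e\,\Xi\ge(1-\kappa)m+2s_v$. Altogether,
\begin{equation}\label{eq:main}
\Var_v\mathcal T_v\phi\le(1+\kappa)\,\frac{(1+\kappa)(m+Q)+2e\sum_{u\in J}N_u}{(1-\kappa)m+2s_v}.
\end{equation}

\paragraph{The heavy vertices.}
Let $x\in K(v)$ lie in the subtree at $u\in J$, and let it have $m'$ light children. Let $g_x$ be the sum of $\hat\phi_w$ over
these children. Up to a constant, $\phi_u$ is the conditional expectation of $\sum_xg_x(X_x)$ given $X_u$, where $x$ runs over
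the vertices of $K(v)$ in the subtree at $u$. Hence $\sqrt{N_u}$ is at most the sum of the standard deviations of the $g_x$
under $\E_u$. By Cauchy--Schwarz,
\[
g_x(c)^2\le\Bigl(\sum_wq_w(c)\Bigr)\Bigl(\sum_wn_w(c)\Bigr),\qquad \sum_c\sum_wn_w(c)\le(1+\kappa)(m'+Q).
\]
We distinguish two cases.
\begin{description}
\item[Case (a): $m'\ge1.01r_x$.] Condition on the neighbours of $x$ other than its light children. This leaves a list $L'$ with
$|L'|\ge m'+s_x-1\ge m'-r_x\ge m'/101$. On $L'$, colour $c$ has probability proportional to $\prod_w(1-p_w(c))$. By Jensen's
inequality these weights sum to at least $|L'|e^{-2m'/|L'|}=\Omega(m')$. Each weight, multiplied by $\sum_wq_w(c)$, is at most
$1$. Therefore $\E_ug_x^2=O((m'+Q)/m')=O(Q)$.
\item[Case (b): $m'<1.01r_x$.] Plain children have slack at least $j/4$, so
\[
\sum_wq_w(c)\le(1+\kappa)\bigl(4m'/j+d^{0.48}/\gamma\bigr)\le(4+o(1))(m'+Q)/j .
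\]
For any distribution $p$, the matrix ${\rm diag}(p)-pp^{\mathsf T}$ has absolute row sums at most $1/2$. Hence
$\Var_ug_x\le\frac12\sum_cg_x(c)^2\le(2+o(1))(m'+Q)^2/j$.
\end{description}
In both cases the standard deviation of $g_x$ is at most $1.43\,r_x/\sqrt j+O(\sqrt Q)$. Since $|K(v)|\sqrt Q\le d^{0.249}$,
\begin{equation}\label{eq:heavy}
\sum_{u\in J}N_u\le\bigl(1.43R_v/\sqrt j+O(d^{0.249})\bigr)^2\le2.1R_v^2/j+o(\gamma).
\end{equation}

\paragraph{Conclusion.}
If $v$ is not plain, then \eqref{eq:heavy} is $O(d^{0.508})$. So \eqref{eq:main} is $O(d^{0.008})$, which is less than
$(1-2\beta)^2M_v$.

If $v$ is plain, then $2e\sum_JN_u\le1.64s_v+o(\gamma)$. Also $\kappa m\le(0.01+o(1))\gamma$ and $Q=o(\gamma)$. So the
denominator in \eqref{eq:main} exceeds $1+\kappa$ times the numerator by at least $0.36s_v-0.03\gamma-o(s_v)\ge0.3\gamma$. The
denominator is at most $3d$. Hence $\Var_v\mathcal T_v\phi\le1-d^{-1/2}\le(1-2\beta)^2$. The lemma follows.

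\subsection{Proof of Lemma \ref{lem:gw}}\label{sec:gw}

Let $\lambda=j/d$, so that $\lambda j=2\log d$ and $\lambda\gamma\to\infty$. For $D\sim{\rm Po}(d)$ put $r=D+2-d-j-\gamma$. A
vertex $x$ with $D$ children is heavy exactly when $r>0$, and then $r_x=r$. The Poisson generating function gives
\[
\theta:=\E e^{1+\lambda r+D/(4d)}=\exp\bigl(-\log d-\lambda\gamma+O(1)\bigr)=o(1/d).
\]
In particular $\E[D\mathbf 1\{r>0\}]\le4d\theta=o(1)$.

Take a non-root vertex $u$ whose subtree is ${\rm GW}$. Consider the vertices $x$ at distance less than $t$ below $u$ for which
the whole path from $u$ to $x$ is heavy. Let $g_t$ be the expected product of $e^{1+\lambda r_x}$ over these vertices. Then
$g_0=1$ and $g_{t+1}\le1+\E[e^{1+\lambda r}g_t^D]$. By induction $g_t\le1+\theta\le e^{1/(4d)}$. Letting $t\to\infty$, we get
\begin{equation}\label{eq:mgf}
\E\bigl[e^{|K(v)|+\lambda R_v}\bigm|D_v\bigr]\le e^{D_v/(4d)},
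\end{equation}
which is at most $2$ for light $v$. Since $b_v\le1+D_v+2d|K(v)|+R_v$, the bounds on $\E e^{b_v/(2d)}$ follow.

For fixed $y>0$, Chernoff's bound gives $\Pr[D\ge d+yj]\le d^{-y^2+o(1)}$. For light $v$, \eqref{eq:mgf} gives
$\Pr[R_v\ge yj\mid D_v]\le2d^{-2y}$. A light vertex that is not plain satisfies one of the following.
\begin{itemize}
\item $s_v<j/4$. This has probability at most $d^{-9/16+o(1)}$.
\item $s_v<j/2$ and $R_v>j/\sqrt{28}$. This has probability at most $d^{-1/4-0.37+o(1)}$.
\item $R_v>j/\sqrt{14}$. This has probability at most $2d^{-0.534}$.
\end{itemize}
So a light vertex fails to be plain with probability at most $d^{-0.53}$.

By \eqref{eq:mgf}, the first two conditions for regularity fail with probability at most $4\exp(-d^{0.004})$. Given a group that
satisfies them, each of its vertices has at most $2d$ children. So its number of light children that are not plain is dominated
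by ${\rm Bin}(\lceil2d\rceil,d^{-0.53})$. This exceeds $d^{0.48}$ with probability at most $\exp(-d^{0.48})$. A union bound over
the group completes the proof.

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

In this section $k$ satisfies \eqref{eq:hardrange}. By \L uczak \cite{Luc}, the chromatic number of $\G$ is w.h.p.\
$(1+o_d(1))d/(2\log d)$, so it is at most $k-106$. Also, w.h.p.
\begin{equation}\label{eq:sparse}
\text{every set of $t$ vertices, $1\le t\le n^{1/3}$, spans fewer than $3t/2$ edges.}
\end{equation}
Indeed, the expected number of exceptions is at most $\sum_t(en/t)^t(edt/(3n))^{3t/2}=o(1)$. In particular such sets induce
$3$-colourable subgraphs. We assume both properties.

Call a set $P$ {\em private} for a set $B$ if it is independent and disjoint from $B$, each of its vertices has exactly one
neighbour in $B$, no vertex outside $B$ has two neighbours in $P$, and $P$ has at most $n^{1/3}$ neighbours.

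\begin{lemma}\label{lem:extend}
If $P$ is private for $B$, then every proper colouring of $B\cup P$ that uses only colours from $[100]$ on $B$ is extendable.
\end{lemma}
\begin{proof}
Split the neighbours of $P$ outside $B$ into three independent sets, and give each set two of the colours $101,\dots,106$. Each
of these vertices sees one colour in $P$, so it can take one of its two colours. Colour all remaining vertices with the colours
above $106$.
\end{proof}

\begin{lemma}\label{lem:embed}
There is a polynomial time algorithm with the following property, uniformly over graphs $\Gamma$ with maximum degree at most $3$
and at most $n^{0.01}$ vertices. W.h.p.\ it finds a subdivision of $\Gamma$ in $\G$, not necessarily induced, and a set $P$ that
is private for the vertex set $B$ of this subdivision. Every vertex of $B$ has at least $k$ neighbours in $P$, and
$|B|+|P|\le n^{0.12}$.
\end{lemma}
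Lemma \ref{lem:embed} is proved in Section \ref{sec:embed}.
\medskip

\begin{theoremproof}{\ref{thm:hard}}
Satisfiability is ${\sf NP}$-complete for CNF formulas in which each clause has at most three literals, on distinct variables,
and each variable occurs at most three times \cite{Tov}. After removing pure literals, each variable occurs with both signs. Let
$\Gamma$ be the variable--clause incidence graph of such a formula. Choose $n=|V(\Gamma)|^{100}$, generate $\G$, and apply Lemma
\ref{lem:embed}.

We partition the edges of the subdivision into {\em classes}. The edges at a variable form two classes, one for each of its
literals. Every other edge is a class of its own. A class touches at most three vertices, and a vertex touches at most three
classes. Two classes {\em conflict} if they touch the same vertex, or two vertices adjacent in $\G$. By \eqref{eq:sparse}, any
$t$ classes have at most $3\cdot3t+9\cdot4.5t<50t$ conflicts. So we can efficiently label the classes with colours from $[100]$
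in such a way that conflicting classes get different labels.

For $x\in B$, let $L(x)$ be the set of labels of the classes touching $x$. Let $\tau$ give the colours of $[k]\setminus L(x)$ to
distinct neighbours of $x$ in $P$, for every $x\in B$. A subset of a private set is private. So, by Lemma \ref{lem:extend},
$\tau$ is extendable if and only if $\G[B]$ has a proper colouring from the lists $L(x)$.

Adjacent vertices share a colour in their lists only if they touch a common class. The proof of Lemma \ref{lem:embed} makes
$\G[B]$ triangle-free, so the edge between them then belongs to that class. Hence a list colouring is a choice of one incident
class by each vertex, such that no edge of the subdivision has its class chosen by both of its ends.

Given such a choice, declare false the literal whose class is chosen by each variable. A clause chooses the first edge of a path
to one of its variables. Each inner vertex of this path must then choose its edge towards the variable. So the variable does not
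choose the last edge, and the corresponding literal is true. Thus the formula is satisfiable.

Conversely, take a satisfying assignment. Each variable chooses its false literal. Each clause chooses a path to a true literal,
and the inner vertices of this path choose their edge towards the variable. The inner vertices of all other paths choose their
edge towards the clause. This is a list colouring.

So w.h.p.\ $\tau$ is extendable if and only if the formula is satisfiable. Given a sampler, we run it for its polynomial time bound
and check whether it outputs an extension. Given an approximate counter, we check whether its output is positive. Either way
${\sf NP}\subseteq{\sf BPP}$, and therefore ${\sf NP}={\sf RP}$.
\end{theoremproof}

\section{Proof of Theorem \ref{thm:ssm}}\label{sec:ssm}

The ball of any fixed radius around $v$ converges in distribution to the corresponding ball of ${\rm GW}$.

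For item 1 we may assume that $r$ is large. Let $h=\lfloor c'r\rfloor$ for a small constant $c'>0$. Suppose that a vertex of level
at most $h+2$, or of $V_{h+3}$, has depth greater than $r$. Then some path of length $r+1$ from the root has at most $h+2$ light
inner vertices. By the last claim of Lemma \ref{lem:gw}, the expected number of such paths in ${\rm GW}$ is at most
$2^rd^{h+3}8^{-(r-h-2)}$. For small $c'$ this is $O(2^{-r})$.

Otherwise, let $\tau,\tau'$ be as in the definition of $\delta_r(v)$, and let $\tau_0$ be their restriction to the ball. The
marginals of $\mu^\tau$ and $\mu^{\tau'}$ at $v$ are both mixtures of the marginals of $\mu^{\tau_0}$ given feasible colourings of
$V_{h+2}$. We apply Lemma \ref{lem:local}(c) with $H=h+2$ and with $A$ the group of the root. This gives
$\delta_r(v)\le b^*\epsilon_h$, where $b^*=\max_{u\in V_h}b_u$. In ${\rm GW}$ we have $\Pr[b^*>t]\le e^{O(h)-at}$, so
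$\E (b^*)^2=O(h^2)$. By \eqref{eq:rootsum}, $\E\epsilon_h^2=O(\rho^{2h})$. Item 1 follows by Cauchy--Schwarz.

For item 2, let $D_0=d+j-\sqrt d/2$. Stirling's formula gives
$\Pr[{\rm Po}(d)=i]\sim(2\pi d)^{-1/2}e^{-(i-d)^2/(2d)}$ as $d\to\infty$, uniformly for $|i-d|\le j$. Summing over
$D_0\le i\le D_0+\sqrt d/4$ gives, for large $d$,
\begin{equation}\label{eq:tail}
\Pr[{\rm Po}(d)\ge D_0]\ge200/d .
\end{equation}
As $D_0\ge k$, with positive probability ${\rm GW}$ has an infinite path $v_0v_1\cdots$ from the root whose vertices all have at
least $k$ children. Suppose that the ball of radius $r+3$ around $v$ is a tree containing such a path $v_0\cdots v_{r+1}$. For each
$i\le r$, give the colours $3,\dots,k$ to children of $v_i$ off the path. Give $v_{r+1}$ colour $1$ in $\tau$ and colour $2$ in
$\tau'$. Both precolourings are extendable by Lemma \ref{lem:extend}, and they force different colours on $v$. So $\delta_r(v)=1$.

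\section{The rest of the proofs}

\subsection{Lemma \ref{lem:explore}}\label{sec:explore}

Let $p=d/n$ and $N=\exp((\log\log n)^{10})$. Stop the exploration if it discovers more than $N$ vertices. When $N'$ vertices have
been discovered, the next processed vertex has $i$ children with probability
\[
\Pr[{\rm Bin}(n-N',p)=i]\le e^{p(N'+i)}\Pr[{\rm Po}(d)=i].
\]
Here $N'+i\le N$, except possibly at the last step, where $N'+i\le n$. So every outcome of the stopped exploration is at most
$e^{pN^2+d}=O(1)$ times as likely as it is in ${\rm GW}$.

In ${\rm GW}$, Theorem \ref{thm:tree}, \eqref{eq:rootsum} and a union bound show that some number in (ii) exceeds $t$ with
probability at most $e^{O(H_4)-a't}$. For $t=C\log n$ with $C$ large, this is at most $n^{-2}$. If (ii) holds, at most
$(C\log n)^{H_4+4}\le N$ vertices are discovered. So in $\G$, with probability $1-O(n^{-2})$, the exploration is not stopped and
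(ii) holds.

Given the exploration, each unexamined pair of discovered vertices is an edge independently with probability $p$. All surplus edges
are such pairs. So two surplus edges occur with probability at most $(N^2p)^2=o(1/n)$. Likewise, (iii) fails with probability at most
$N^2p\,e^{O(H_4)-a'(\log n)^{0.1}}=o(1/n)$. We take a union bound over $o$.

Finally, let $xy$ be a surplus edge, with $x$ processed first. Then $y$ had already been discovered, so its parent was processed
before $x$. By the order of processing, the levels of the parents of $x$ and $y$ differ by at most one. So the levels of $x$ and $y$
differ by at most two.

\subsection{Lemma \ref{lem:embed}}\label{sec:embed}

We use two known results.
\begin{itemize}
\item (Plotkin, Rao and Smith \cite{PRS}.) Given a graph on $N$ vertices and integers $l,h$, a polynomial time algorithm finds one
of the following: a $K_h$ minor whose branch sets have radius $O(l\log N)$, or a set of $O(N/l+lh^2\log N)$ vertices whose removal
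leaves components of size at most $2N/3$.
\item (Janson \cite{Jan}.) If a degree sequence has sum $\Theta(n)$ and sum of squares $O(n)$, then the configuration model is
simple with probability bounded away from zero.
\end{itemize}

Let $N=\lceil100n/d\rceil$ and $D_0=d+j-\sqrt d/2$, so that $D_0\ge k+\sqrt d/2$. By \eqref{eq:tail} and standard concentration,
w.h.p.\ at least $N$ vertices have degree at least $D_0$. Also w.h.p.\ the degrees sum to $(1+o(1))dn$, their squares sum to
$O(n)$, and both the maximum degree and the number of triangles are at most $\log n$. Finally, w.h.p.\ every set of $N$ vertices spans
at most $d^{0.1}N$ edges, since the expected number of exceptions is at most
$(en/N)^N\bigl(eNd^{0.9}/(2n)\bigr)^{d^{0.1}N}=o(1)$.

Let $U$ consist of the first $N$ vertices of degree at least $D_0$. Let $U'$ consist of the vertices of $U$ that have at most
$\sqrt d/2$ neighbours in $U$ and lie in no triangle of $\G[U]$. Then $|U'|\ge0.99N$, and each vertex of $U'$ has at least $k$
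neighbours outside $U$.

Condition on a typical degree sequence, which determines $U$. By Janson's result it suffices to prove the remaining w.h.p.\
statements in the configuration model.

Take disjoint $S,S'\subseteq U$, each of size at least $N/4$, and pair the half-edges of $S$ one at a time. There are at least $dN/8$
steps. Until $S'$ is hit, each step hits it with probability at least $N/(5n)$. So there is no edge between $S$ and $S'$ with
probability at most $e^{-dN^2/(40n)}\le e^{-2.5N}$. There are at most $3^N$ choices of $S,S'$, so w.h.p.\ all such pairs are joined
by an edge.

Run the algorithm of \cite{PRS} on $\G[U']$ with $l=\lceil n^{0.1}\rceil$ and $h=\lceil n^{0.01}\rceil$. If it returned a separator,
of size $o(n)$, the remaining components could be grouped into two sets of size at least $N/4$ with no edge between them. So it
returns a $K_h$ minor. Assign a branch set to each vertex of $\Gamma$, and choose a connecting edge for each edge of $\Gamma$. In each
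branch set keep a minimal tree, made of short paths, that joins the at most three ends of these edges. This is a subdivision of
$\Gamma$, on a set $B\subseteq U'$ with $|B|=O(n^{0.11}\log n)$. The graph $\G[B]$ is triangle-free. Let $P$ be the set of neighbours
of $B$ outside $U$.

It remains to show that $P$ is private. The set $B$ depends only on the edges inside $U$, so condition on these. There remain
$\Omega(n)$ unpaired half-edges in $U$, and at least as many outside. The half-edges within each of these two classes are
exchangeable. Expose the partners of the unpaired half-edges of $B$, and then those of the other half-edges at the vertices reached.
This takes at most $n^{0.13}$ steps. In each step, any given half-edge is hit with probability $O(1/n)$. So the probability that some
step hits $B$, or a vertex already reached, is $O(n^{0.26-1}\log n)=o(1)$. If no step does, then $P$ is private for $B$.

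\end{document}
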